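# Sharp asymptotics for the least critical probability of bootstrap percolation on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_r(b)$ be the infimum of the critical probability for $r$-neighbour bootstrap percolation over Galton–Watson trees with mean offspring $b$. Bollobás, Gunderson, Holmgren, Janson and Przykucki determined $f_r(b)$ up to a factor of order $b$ and conjectured that it has order $e^{-\lambda}$, where $\lambda=b/(r-1)$. We prove the stronger statement
$$f_r(b)=\kappa_re^{-\lambda}+\kappa_r^2\lambda e^{-2\lambda}+O(e^{-2\lambda}),$$
uniformly in $r$, where $\kappa_r$ is given by a variational problem. We also identify the best constants on both sides of the conjectured inequality, and show that $1.586<\kappa_2<1.619$ and $\kappa_r=1+\Theta(1/r)$.

## 1. Introduction

Fix an integer $r\ge2$. In $r$-neighbour bootstrap percolation, each vertex of a graph is initially infected independently with probability $p$. Afterwards, a vertex becomes infected once it has at least $r$ infected neighbours. The critical probability of an infinite tree is the infimum of those $p$ for which, with positive probability, every vertex is eventually infected.

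For a Galton–Watson tree with offspring variable $\xi\ge1$, the critical probability is almost surely a constant $p_c(\xi)$; see [2]. Put
$$f_r(b)=\inf\{p_c(\xi):\ \xi\ge1,\ \mathbb E\xi=b\}.$$
This function is denoted $f_r^{GW}(b)$ in [2]. It equals $1$ for $b<r$.

### Previous results

The model was introduced on regular trees by Chalupa, Leath and Reich [3], and studied on general trees by Balogh, Peres and Pete [1]. Bollobás, Gunderson, Holmgren, Janson and Przykucki [2, Theorem 1.2] proved that, for $b\ge r$,
$$\frac{c_r}{b}\,e^{-b/(r-1)}\le f_r(b)\le C_r\,e^{-b/(r-1)}. \tag{1}$$
Their constants are $c_r=e^{-(r-2)/(r-1)}$ and, for $b\ge(r-1)\log(4er)$, $C_r=2er(r-1)$. They conjectured that the factor $1/b$ can be removed [2, Conjecture 4.1].

Gunderson and Przykucki [4] proved the other conjecture of [2], which concerns higher moments of $\xi$. Shapira [5] studied the dynamics near criticality. To my knowledge, (1) has remained the best estimate of $f_r(b)$.

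### New results

Let $\Pi(u)=\mathbb P(\mathrm{Poisson}(u)\ge r)$. Let $\mathcal C$ be the cone of finite-valued functions on $[0,\infty)$ of the form
$$\Psi(t)=\int_{(0,\infty)}\Pi(st)\,\mu(ds),$$
where $\mu$ is a positive Borel measure, possibly of infinite mass. Let $\mathcal C_*$ be the set of $\Psi\in\mathcal C$ with $\Psi(t)\ge t-1$ for all $t$. Define $\kappa_r$ by
$$\log\kappa_r=\inf_{\Psi\in\mathcal C_*}J(\Psi),\qquad J(\Psi)=\int_0^\infty\frac{\Psi(t)-(t-1)_+}{t^2}\,dt. \tag{2}$$

**Theorem 1.** *Let $b\ge r\ge2$ and $\lambda=b/(r-1)$.*

*(i) With an absolute implied constant,*
$$f_r(b)=\kappa_re^{-\lambda}+\kappa_r^2\,\lambda e^{-2\lambda}+O(e^{-2\lambda}).$$

*(ii) We have*
$$\kappa_r\,e^{-\lambda}<f_r(b)\le\Big(1-\frac1r\Big)e^{r/(r-1)}\,e^{-\lambda}.$$
*For every $r$, both constants are best possible. The upper one is at most $e^2/2$.*

**Theorem 2.** *Let $\gamma$ be Euler's constant and $H_n$ the $n$th harmonic number, with $H_0=0$. For all $r\ge2$,*
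$$\frac1{160r}\le\log\kappa_r\le\gamma+\log(r-1)-H_{r-2}<\frac1{r-1}.$$
*Moreover, $1.586<e^{2\gamma}/2\le\kappa_2<1.619$.*

For $x\ge1$, let $\rho(x)$ be the extinction probability of a branching process with Poisson$(x)$ offspring. This is the least positive solution of $\rho=e^{-x(1-\rho)}$.

**Theorem 3.** *For all $b\ge r\ge2$,*
$$\rho\Big(\frac b{r-1}\Big)\le f_r(b)\le\rho\Big(\frac{b-1}{r-1}\Big).$$
*In particular, $f_r(xr)\to\rho(x)$ as $r\to\infty$, for each fixed $x>1$.*

Since $\rho(x)>e^{-x}$, Theorem 3 already proves the conjecture. Its short proof is in Section 2. As in [2], we integrate a fixed-point inequality against $dy/y^2$. Clearing a denominator first removes the loss of the factor $b$. Similar area arguments are used for erasure codes [6].

Theorem 2 shows that this argument does not give the correct asymptotic constant for any $r$. Two further ingredients are needed for Theorem 1. The first is a monotonicity formula that comes from an action of Möbius maps on offspring laws (Section 3). The second converts a near-minimiser of (2) into an offspring law with a controlled error (Section 4). We do not obtain a closed form for $\kappa_r$.

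Throughout, $m=r-1$ and $K=\log\kappa_r$.

## 2. An area identity

Write
$$B_k(y)=\mathbb P(\mathrm{Bin}(k,y)\ge r),\qquad \Phi_\xi(y)=\mathbb E B_\xi(y).$$
We use two results from [2].

**(F1)** ([2, Section 3.1].) If $\xi\ge1$ and $\mathbb P(\xi<r)>0$, then $p_c(\xi)=1$. If $\xi\ge r$, then
$$\frac1{1-p_c(\xi)}=\sup_{0\le y<1}\frac{1-\Phi_\xi(y)}{1-y}.$$

**(F2)** ([2, Claim 3.9].) For $0\le y\le1$,
$$\sum_{k\ge r}\frac m{k(k-1)}B_k(y)=y.$$

For $\xi\ge r$ and $0<p<1$, (F1) says that
$$p_c(\xi)\le p\quad\Longleftrightarrow\quad(1-p)\Phi_\xi(y)\ge y-p\ \text{ for all }y\in[0,1]. \tag{3}$$

Let $\mathcal D$ be the cone of functions $\phi=\sum_{k\ge r}w_kB_k$ on $[0,1]$ with $w_k\ge0$ and $\sum w_k<\infty$. Note that $\phi(1)=\sum w_k$. For $0<p<1$, put
$$\mathcal D_p=\{\phi\in\mathcal D:\ \phi(1)=1-p,\ \ \phi(y)\ge y-p\text{ for all }y\}.$$
By (3), the elements of $\mathcal D_p$ are exactly the functions $(1-p)\Phi_\xi$ with $p_c(\xi)\le p$. For $\phi\in\mathcal D_p$, define the nonnegative quantity
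$$I_p(\phi)=\int_0^1\frac{\phi(y)-(y-p)_+}{y^2}\,dy=\int_0^1\frac{\phi(y)}{y^2}\,dy+\log p+1-p. \tag{4}$$
Finally, set
$$\Delta(p)=\inf_{\phi\in\mathcal D_p}I_p(\phi),\qquad\beta(p)=\inf\{\mathbb E\xi:\ \xi\ge r,\ p_c(\xi)\le p\}.$$

For $k\ge r$, the function $B_k$ is the distribution function of the $r$th smallest of $k$ independent uniform variables. This variable $Y_k$ has law $\mathrm{Beta}(r,k-m)$, so
$$\int_0^1\frac{B_k(y)}{y^2}\,dy=\mathbb E\frac1{Y_k}-1=\frac km-1.$$
Substituting in (4) gives the basic identity
$$\Delta(p)=(1-p)\frac{\beta(p)}m+\log p\ \ge\ 0. \tag{5}$$

For an upper bound we condition the law in (F2) on an initial segment. Such conditioned laws also appear in [5]. Let $U$ be uniform on $(0,1)$ and let $\zeta=\lceil m/U\rceil$. Then $\mathbb P(\zeta=k)=m/(k(k-1))$ for $k\ge r$. By (F2), the function $\mathbb E[B_\zeta(y)\mathbf 1_{U>p}]$ belongs to $\mathcal D_p$. Hence
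$$\frac{\beta(p)}m\le\Lambda(p):=\frac1{m(1-p)}\int_p^1\Big\lceil\frac mu\Big\rceil du, \tag{6}$$
and therefore
$$\Delta(p)\le\frac1m\int_p^1\Big(\Big\lceil\frac mu\Big\rceil-\frac mu\Big)du\le\frac{1-p}m. \tag{7}$$
At $p=m/n$, with $n>m$ an integer, the middle expression equals $H_{n-1}-H_{m-1}-\log(n/m)$. Its integrand lies in $[0,1)$. Letting $n\to\infty$, we get, for all $p$,
$$\Delta(p)\le\gamma+\log m-H_{m-1}<\frac1m. \tag{8}$$

**Lemma 4.** *Let $b\ge r$, $f=f_r(b)$ and $\lambda=b/m$. Then $0<f\le1-1/r$ and $\beta(f)=b$. Consequently,*
$$(1-f)\lambda+\log f=\Delta(f). \tag{9}$$

*Proof.* For $0\le\theta\le1$ we have $\theta\mathcal D_p+(1-\theta)\mathcal D_q\subseteq\mathcal D_{\theta p+(1-\theta)q}$. Thus $\inf_{\phi\in\mathcal D_p}\int_0^1\phi(y)y^{-2}dy$ is convex in $p$. It is finite by (7), so it is continuous on $(0,1)$. By (4) and (5), $\beta$ is continuous too.

By (F1), adding a nonnegative integer variable to $\xi$ cannot increase $p_c$. So in the definition of $f_r(b)$ we may replace $\mathbb E\xi=b$ by $\mathbb E\xi\le b$. The constant variable $\xi=r$ has $\Phi_\xi(y)=y^r$ and $p_c=1-1/r$. Hence $f\le1-1/r$.

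For $f<p<1$ we have $\beta(p)\le b$. Since $\beta(p)\ge m\log(1/p)$ by (5), this forces $f>0$. For $0<p<f$ we have $\beta(p)\ge b$. Continuity gives $\beta(f)=b$, and (9) follows from (5). ∎

**Proof of Theorem 3.** By (5), (7) and (9),
$$\frac{b-1}m\le\frac{\log(1/f)}{1-f}\le\frac bm.$$
The function $p\mapsto\log(1/p)/(1-p)$, given the value $1$ at $p=1$, is a decreasing homeomorphism from $(0,1]$ to $[1,\infty)$. Its inverse is $\rho$. ∎

## 3. A monotonicity formula

Both cones $\mathcal C$ and $\mathcal D$ are closed under finite-valued positive mixtures, and $\mathcal C$ is closed under dilations of the variable. We have
$$u\Pi'(u)=r\,\mathbb P(\mathrm{Poisson}(u)=r)\le r\,\Pi(u). \tag{10}$$
By dominated convergence, each $\Psi\in\mathcal C$ is therefore continuously differentiable on $(0,\infty)$ and may be differentiated under the integral sign.

For $0<\theta\le1$, define an increasing bijection of $[0,1]$ by
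$$h_\theta(y)=\frac y{\theta+(1-\theta)y}.$$

**Lemma 5.**

*(a) The function $y^2$ belongs to $\mathcal D$.*

*(b) If $\phi\in\mathcal D$, then $z\mapsto\phi(z/(1+z))$ belongs to $\mathcal C$.*

*(c) If $\phi\in\mathcal D$ and $0<\theta\le1$, then $\phi\circ h_\theta\in\mathcal D$.*

*(d) If $\Psi\in\mathcal C$ and $T>0$, then $y\mapsto\Psi(Ty)$ belongs to $\mathcal D$. It has a representation in which the coefficient of $B_r(y)=y^r$ is $T\Psi'(T)/r$.*

*Proof.* (a) For $r=2$ we have $y^2=B_2(y)$. Let $r\ge3$. Splitting according to the time of the $r$th success gives, for any $\xi\ge r$,
$$\Phi_\xi(y)=y^r\sum_{j\ge0}\binom{j+r-1}j(1-y)^j\,\mathbb P(\xi\ge r+j).$$
Choose $\xi$ with
$$\mathbb P(\xi\ge r+j)=\frac{(r-1)(r-2)}{(j+r-1)(j+r-2)}\qquad(j\ge0).$$
Then $\Phi_\xi(y)=y^r\sum_j\binom{j+r-3}j(1-y)^j=y^2$.

(b) Let $\Gamma_n$ denote a sum of $n$ independent exponential variables of mean $1$. The distribution function of $\Gamma_r$ is $\Pi$. Also, $Y_k/(1-Y_k)$ has the law of $\Gamma_r/\Gamma_{k-m}$, with independent numerator and denominator. Hence
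$$B_k(y)=\mathbb E\,\Pi\Big(\Gamma_{k-m}\,\frac y{1-y}\Big)\qquad(0\le y<1). \tag{11}$$
Substituting $y=z/(1+z)$ proves (b).

(c) The map $h_\theta$ multiplies $y/(1-y)$ by $1/\theta$. An exponential variable of mean $1/\theta$ is a sum of a geometric number, at least one, of exponential variables of mean $1$. So $\Gamma_{k-m}/\theta$ has the law of $\Gamma_N$ for an independent random integer $N\ge k-m$. By (11), $B_k\circ h_\theta=\mathbb EB_{N+m}\in\mathcal D$.

(d) By Poisson thinning, $\Psi(Ty)=\sum_{k\ge r}w_kB_k(y)$, where
$$w_k=\int\mathbb P(\mathrm{Poisson}(sT)=k)\,\mu(ds).$$
These coefficients sum to $\Psi(T)<\infty$, and (10) gives $w_r=T\Psi'(T)/r$. ∎

By (a), (b) and dilation,
$$t\mapsto\Big(\frac t{a+t}\Big)^2\quad\text{belongs to }\mathcal C\text{ for every }a>0. \tag{12}$$

**Proposition 6.** *For $0<q\le p<1$,*
$$K\le\Delta(q)+q\le\Delta(p)+p.$$

*Proof.* Let $\phi\in\mathcal D_p$ and $\theta=q/p$. Since $\frac{\partial}{\partial u}\big(uh_u(y)\big)=h_u(y)^2$, we may define
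$$\tilde\phi(y)=\theta\phi(h_\theta(y))+y-\theta h_\theta(y)=\theta\phi(h_\theta(y))+\int_\theta^1h_u(y)^2\,du.$$
The second expression and Lemma 5(a),(c) show that $\tilde\phi\in\mathcal D$. The first shows that $\tilde\phi(y)\ge y-q$, with equality at $y=1$. Thus $\tilde\phi\in\mathcal D_q$.

The substitution $x=h_u(y)$ satisfies $dx/x^2=u\,dy/y^2$. Therefore
$$\int_0^1\frac{\tilde\phi(y)}{y^2}\,dy=\int_0^1\frac{\phi(x)}{x^2}\,dx+\int_\theta^1\frac{du}u=\int_0^1\frac{\phi(x)}{x^2}\,dx+\log\frac pq.$$
By (4), $I_q(\tilde\phi)+q=I_p(\phi)+p$. This proves the second inequality.

It remains to show that $K\le\Delta(p)+p$ for every $p$. Given $\phi\in\mathcal D_p$, put
$$\Psi(t)=\frac{\phi(y)+z-y}p,\qquad z=pt,\quad y=\frac z{1+z}.$$
We have
$$z-y=\frac{z^2}{1+z}=\int_1^\infty\Big(\frac z{a+z}\Big)^2da.$$
So $\Psi\in\mathcal C$, by Lemma 5(b) and (12). Also $\Psi(t)\ge(z-p)/p=t-1$, so $\Psi\in\mathcal C_*$. Using $dz/z^2=dy/y^2$, we obtain
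$$J(\Psi)=\int_0^1\frac{\phi(y)}{y^2}\,dy+\int_0^\infty\Big(\frac1{1+z}-\frac{(z-p)_+}{z^2}\Big)dz.$$
The last integral equals $\log p+1$. Hence $J(\Psi)=I_p(\phi)+p$ by (4). ∎

Letting $p\to0$ and using (8), we obtain
$$0\le K\le\gamma+\log m-H_{m-1}<\frac1m. \tag{13}$$

## 4. From the variational problem to offspring laws

Let $\Psi\in\mathcal C_*$ and $T>1$. The function $\Psi(Ty)/T$ lies in $\mathcal D$ and is at least $y-1/T$. However, its value at $y=1$ may exceed $1-1/T$. The next lemma gives conditions under which the excess can be removed from the coefficient of $B_r$.

**Lemma 7.** *Let $\Psi\in\mathcal C_*$ and $g(t)=(\Psi(t)-t+1)/t^r$. Suppose that $T>1$ satisfies*
$$g(t)\ge g(T)\ \text{ for }0<t\le T,\qquad\text{and}\qquad g'(T)\ge-T^{-r}. \tag{14}$$
*Then*
$$\Delta(1/T)\le\int_0^T\frac{\Psi(t)-(t-1)_+}{t^2}\,dt.$$

*Proof.* Put $\phi(y)=\big(\Psi(Ty)-g(T)T^ry^r\big)/T$. Differentiating $\Psi(t)=t-1+t^rg(t)$ gives
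$$\frac{T\Psi'(T)}r=T^rg(T)+\frac Tr\big(1+T^rg'(T)\big)\ge T^rg(T).$$
By Lemma 5(d), $\phi\in\mathcal D$. For $0<y\le1$,
$$\phi(y)-\Big(y-\frac1T\Big)=T^{r-1}y^r\big(g(Ty)-g(T)\big)\ge0,$$
with equality at $y=1$. Thus $\phi\in\mathcal D_{1/T}$.

Since $g\ge0$, we have $\phi(y)\le\Psi(Ty)/T$. Substituting $t=Ty$ in the integral defining $I_{1/T}(\phi)$ gives the result. ∎

**Proposition 8.** *For all $r\ge2$ and $0<p<1$,*
$$\Delta(p)+p\le K+20000\,p.$$

*Proof.* We show that, at every large scale, a small perturbation of a near-minimiser has a point satisfying (14). Near-minimality then forces the tail of the integral in (2) to be small, and this in turn bounds the cost of the perturbation.

By (13), we may fix an arbitrarily small $\varepsilon>0$ with $K+2\varepsilon<1/m$. Choose $\Psi\in\mathcal C_*$ with $J(\Psi)\le K+\varepsilon$. Put
$$F(t)=\Psi(t)-(t-1)_+,\qquad\tau(V)=\varepsilon+\int_V^\infty\frac{F(t)}{t^2}\,dt.$$
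Then $F\ge0$ and $0<\tau(V)<1/m$ for all $V>0$.

**Step 1: finding a point satisfying (14).** Fix $V\ge200$. Write $\tau=\tau(V)$ and $a=V/200\ge1$, and define
$$\tilde\Psi(t)=\Psi(t)+\frac{\tau a}{100}\Big(\frac t{a+t}\Big)^2,\qquad g(t)=\frac{\tilde\Psi(t)-t+1}{t^r}.$$
By (12), $\tilde\Psi\in\mathcal C_*$. The added term has integral $\tau/100$ against $dt/t^2$ on $(0,\infty)$. For $0<t\le a$,
$$g(t)\ge\frac{\tau a}{100}\cdot\frac{t^{2-r}}{(a+t)^2}\ge\frac\tau{400}\,a^{-m}. \tag{15}$$

Since $\log25>3$, there is $W\in[V,25V]$ with $F(W)/W\le\tau/3$. As $a/W\le1/200$,
$$g(W)\le\Big(\frac\tau3+\frac\tau{20000}\Big)W^{-m}<\frac\tau2\,W^{-m}\le\frac\tau{400}\,a^{-m}. \tag{16}$$
By (15) and (16), $g$ attains its minimum over $(0,W]$ at some $T_0\in(a,W]$.

If $T_0<W$, then $g'(T_0)=0$, and $T=T_0$ satisfies (14).

If $T_0=W$, let $T$ be the first point of $[W,2W]$ at which $g'(T)\ge-T^{-r}$. Such a point exists. Otherwise, by (16) and $\tau<1/m$,
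$$g(2W)\le g(W)-\int_W^{2W}t^{-r}dt\le g(W)-\frac{W^{-m}}{2m}<0,$$
which contradicts $g\ge0$. The function $g$ decreases on $[W,T]$, so $T$ satisfies (14).

In both cases, $1\le V/200<T\le50V$.

**Step 2: a recursion for the tail.** Apply Proposition 6, and then Lemma 7 to $\tilde\Psi$. For every $V\ge200$ this gives
$$
\begin{aligned}
K\le\Delta\Big(\frac1{50V}\Big)+\frac1{50V}
&\le\Delta\Big(\frac1T\Big)+\frac1T\\
&\le\int_0^{50V}\frac{F(t)}{t^2}\,dt+\frac{\tau(V)}{100}+\frac{200}V\\
&\le K+2\varepsilon-\tau(50V)+\frac{\tau(V)}{100}+\frac{200}V.
\end{aligned}\tag{17}
$$
Comparing the two ends, we get
$$\tau(50V)\le2\varepsilon+\frac{\tau(V)}{100}+\frac{200}V.$$
It follows that
$$\tau(V)\le3\varepsilon+\frac{20000}V\qquad\text{for all }V>0. \tag{18}$$
Indeed, (18) holds for $V\le20000$ because $\tau(V)<1$. The recursion carries it from any $V\ge200$ to $50V$.

**Step 3: conclusion.** If $p\le10^{-4}$, take $V=1/(50p)$. Then (17) and (18) give
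$$\Delta(p)+p\le K+3\varepsilon+\frac{400}V=K+3\varepsilon+20000\,p.$$
Now let $\varepsilon\to0$. If $p>10^{-4}$, then (7) gives $\Delta(p)+p\le1<20000\,p$. ∎

## 5. Proof of Theorem 1

Write $f=f_r(b)$. By (9), $\log(fe^\lambda)=\Delta(f)+\lambda f$. Propositions 6 and 8 therefore give
$$(\lambda-1)f\ \le\ \log\frac{fe^\lambda}{\kappa_r}\ \le\ (\lambda+20000)f. \tag{19}$$
Since $\lambda>1$ and $f>0$, this proves the strict lower bound in (ii).

For the upper bound in (ii), consider the function $\Lambda$ in (6). It is locally Lipschitz and satisfies $\Lambda\ge r/m$. For almost every $p$,
$$(1-p)\frac d{dp}\big(\Lambda(p)+\log p\big)=\Lambda(p)-1-\frac1m\Big(\Big\lceil\frac mp\Big\rceil-\frac mp\Big)\ge\Lambda(p)-\frac rm\ge0.$$
So $\Lambda(p)+\log p$ is nondecreasing. Lemma 4 and (6) give $f\le m/r$ and $\lambda\le\Lambda(f)$. Hence
$$\lambda+\log f\le\Lambda\Big(\frac mr\Big)+\log\frac mr=\frac rm+\log\Big(1-\frac1r\Big).$$
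This is the upper bound in (ii). Equality holds at $b=r$, because the constant $r$ is the only offspring variable with mean $r$ and $p_c<1$. The right-hand side equals $1+1/m-\log(1+1/m)$, which is largest at $m=1$. Thus
$$f\le\tfrac12e^2\,e^{-\lambda}. \tag{20}$$

We now prove (i). All implied constants below are absolute; recall that $\lambda>1$ and $1\le\kappa_r\le e$. By (19) and (20),
$$\log\frac{fe^\lambda}{\kappa_r}=\lambda f+O(e^{-\lambda})=O(\lambda e^{-\lambda}).$$
This quantity is bounded, and $\lambda^2e^{-2\lambda}=O(e^{-\lambda})$. Exponentiating gives
$$f=\kappa_re^{-\lambda}\big(1+\lambda f+O(e^{-\lambda})\big).$$
In particular $\lambda f=\kappa_r\lambda e^{-\lambda}+O(e^{-\lambda})$. Substituting this back proves (i).

Finally, (i) gives $f_r(b)e^\lambda\to\kappa_r$ as $b\to\infty$. So the lower constant in (ii) is best possible. ∎

## 6. Proof of Theorem 2

The general upper bound is (13). For the lower bounds, let $\Psi\in\mathcal C_*$ and $F(t)=\Psi(t)-(t-1)_+$. We use the fact that
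$$Q(t):=\frac{\Psi(t)}{t^r}=\frac1{m!}\int\!\!\int_0^sv^me^{-vt}\,dv\,\mu(ds) \tag{21}$$
is a positive mixture of decaying exponentials.

### 6.1. The lower bound for all $r$

Put $d=1/(4\sqrt r)$ and $a=1+d$, and let $d\le h\le2d$. By (21) and the Cauchy–Schwarz inequality, $Q(a-h)Q(a+h)\ge Q(a)^2$. Since $\Psi(a)\ge d$,
$$\Psi(a-h)\Psi(a+h)\ge d^2\Big(1-\frac{h^2}{a^2}\Big)^r\ge d^2(1-4rd^2)=\frac34d^2.$$
Write $X=F(a-h)$ and $Y=F(a+h)$. Then $\Psi(a-h)=X$ and $\Psi(a+h)\le3d+Y$, so
$$X(3d+Y)\ge\frac34d^2.$$
This forces $X+Y\ge d/4$, since otherwise $X(3d+Y)\le3d(X+Y)<3d^2/4$.

Integrate over $h\in[d,2d]$ and use $(1+3d)^2<5/2$. We obtain
$$J(\Psi)\ge\frac{d^2}{4(1+3d)^2}\ge\frac{d^2}{10}=\frac1{160r}.$$

### 6.2. The lower bound for $r=2$

We use standard facts about Legendre polynomials and Gaussian quadrature [7]. Let $L_n$ be the Legendre polynomial of degree $n\ge1$ on $[0,1]$, normalised by $L_n(0)=1$. With $N=n(n+1)$, we have $L_n'(0)=-N$ and $L_n(1)^2=1$.

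Let $u_1,\dots,u_n$ be the zeros of $L_n$, and let $\omega_i>0$ be the Gaussian weights. The sum $\sum_i\omega_iG(u_i)$ equals $\int_0^1G$ when $G$ is a polynomial of degree less than $2n$. It is at most $\int_0^1G$ when $G$ is smooth and $G^{(2n)}\ge0$.

We first show that
$$\sum_i\frac{\omega_i}{u_i}=2H_n,\qquad\sum_i\frac{\omega_i}{u_i^2}=2N. \tag{22}$$
The first sum equals $\int_0^1(1-L_n(u))u^{-1}du$. The Christoffel–Darboux identity reads
$$\frac{L_{j-1}(u)-L_j(u)}u=\frac2j\sum_{k=0}^{j-1}(2k+1)L_k(u),\qquad L_0=1.$$
The right side has integral $2/j$. Summing over $1\le j\le n$ gives the first formula.

For the second, the polynomial $\frac d{du}\big((L_n(u)^2-1)/u\big)$ has degree $2n-2$ and takes the value $u_i^{-2}$ at $u_i$. Its integral over $[0,1]$ is $-2L_n'(0)=2N$. This proves (22).

Now let $r=2$ and $c=2N+1$. Apply the quadrature inequality to each function $u\mapsto e^{-vcu}$, and integrate as in (21). Since $Q(t)\ge t^{-1}-t^{-2}$, (22) gives
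$$\int_0^cQ(t)\,dt\ge c\sum_i\omega_iQ(cu_i)\ge2H_n-\frac{2N}c.$$
Hence
$$J(\Psi)\ge\int_0^cQ(t)\,dt-\Big(\log c-1+\frac1c\Big)\ge2H_n-\log(2n^2+2n+1).$$
Letting $n\to\infty$ yields $\log\kappa_2\ge2\gamma-\log2$. That is, $\kappa_2\ge e^{2\gamma}/2=1.5861\ldots$.

### 6.3. The upper bound for $r=2$

Here $\Pi(u)=1-(1+u)e^{-u}$. For $0<\theta<1$, put
$$\alpha=(1-\theta)e^\theta\in(0,1),\qquad c=1-\alpha,\qquad\sigma=c/\theta.$$
Let $\mu$ have density $s^{-2}$ on $(0,c)$, together with an atom of mass $\alpha/c$ at $\sigma$. Since $\Pi(st)/s^2=-\frac\partial{\partial s}\big((1-e^{-st})/s\big)$, the corresponding function is
$$\Psi(t)=t-\frac{1-e^{-ct}}c+\frac\alpha c\,\Pi(\sigma t).$$
With $v=\sigma t$, we have
$$\Psi(t)-t+1=\frac{e^{\theta-v}}c\Big(e^{(1-\theta)v-\theta}-(1-\theta)(1+v)\Big).$$
This is nonnegative because $e^x\ge1+x$. Thus $\Psi\in\mathcal C_*$.

Integration by parts gives
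$$\int_0^\infty\Big(\min(t,1)-\frac{1-e^{-ct}}c\Big)\frac{dt}{t^2}=\int_0^\infty\frac{\mathbf 1_{t<1}-e^{-ct}}t\,dt=\gamma+\log c,$$
and also $\int_0^\infty\Pi(\sigma t)t^{-2}dt=\sigma$. Therefore
$$J(\Psi)=\gamma+\log(1-\alpha)+\frac\alpha\theta.$$
Take $\theta=11/20$. Then $0.77996<\alpha<0.77997$, so
$$J(\Psi)<0.5773-1.5139+1.4182=0.4816<\log1.619.$$
This completes the proof of Theorem 2. ∎
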